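\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Bl}{\operatorname{Bl}}

\begin{document}

\title[Gromov-Witten Cycles of Complete Intersections]{Gromov-Witten Cycles of Complete\\ Intersections in Flag Varieties}
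\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the algebraic cycles on the moduli space of stable curves that come from the Gromov-Witten theory of a smooth complete intersection in a flag variety of type $A$ or $C$. By combining virtual localization with degenerations that keep track of diagonal classes, we prove that these cycles, with insertions from the flag variety, lie in the tautological Chow ring in every genus.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A basic question in Gromov-Witten theory is which classes on $\Mbar_{g,n}$ it produces. Levine and Pandharipande \cite{LP} proposed that in cohomology these classes are always tautological. This follows from localization \cite{GP} for toric varieties and flag varieties, and it is proven in \cite{ABPZ} for complete intersections in projective space. Pandharipande has asked the same question in the Chow ring for targets defined over $\overline{\QQ}$; see \cite{MR}. It is then nontrivial even for a Calabi-Yau threefold, whose virtual class gives a $0$-cycle on $\Mbar_g$. Maulik and Ranganathan \cite{MR} proved the Chow statement, with ambient insertions, for complete intersections in products of projective spaces and in a broad class of toric varieties.

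Flag varieties are the next natural ambient spaces. The main result of this paper, Theorem \ref{main}, settles the question for them in types $A$ and $C$. It says that all Gromov-Witten cycles of a smooth complete intersection $X$ in such a flag variety are tautological in the Chow ring, when the insertions are products of ambient classes and diagonals of $X$. The genus, the degree and the multidegree of $X$ are arbitrary. Examples include all linear sections of Grassmannians and Lagrangian Grassmannians, ordinary Gushel-Mukai varieties, and the Calabi-Yau threefolds of \cite{BCKS}. For products of projective spaces and ambient insertions we recover the theorem of \cite{MR}, by a different argument. We do not treat the orthogonal and exceptional types, and we make no claim about general targets.

The toric degenerations of flag varieties in \cite{BCKS} are in general not normal crossings degenerations. We therefore follow the scheme of Maulik and Pandharipande \cite{MP}, which uses only degenerations with a smooth double locus. Two points are new. The first is geometric. After a blow-up of the kind used by Kempf and Laksov \cite{KL}, a Pl\"ucker hyperplane can be broken into two smooth divisors. Doing this in the right order replaces equations on flags in $\CC^a$ by equations on flags in $\CC^{a-1}$.

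The second point concerns gluing. The double loci are again complete intersections, and their diagonals have no K\"unneth decomposition in the Chow ring. Even the product of the diagonal with a hyperplane class can be indecomposable, as happens for a very general $(2,3)$ curve in $\PP^3$ \cite{GG}. The cohomological induction of \cite{ABPZ} is thus unavailable. Instead we never decompose a diagonal. We work with \emph{networks} of Gromov-Witten cycles of several targets, joined by diagonals, and degenerate all the targets at once; see Theorem \ref{degeneration}. This extends the nodal invariants of \cite{ABPZ}, from which we also take the idea of comparing relative and absolute diagonals on a blow-up.

Here is the plan of the paper. Section \ref{sec:prep} recalls the formulas that we use. Networks are constructed in Section \ref{sec:net}, where the main result is stated. In Section \ref{sec:deg} we show that networks are preserved by degeneration. Section \ref{sec:proof} applies this to flag varieties.

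All varieties are complex, and all Chow groups have rational coefficients.

\section{Preparatory material}\label{sec:prep}

\subsection{Gromov-Witten cycles}
Let $R^*(\Mbar_{g,n})\subset A^*(\Mbar_{g,n})$ be the tautological ring \cite{FP}. When $2g-2+n\le0$ we take $\Mbar_{g,n}$ to be a point. The letter $\mathbf M$ denotes a finite product of such spaces, and $R^*(\mathbf M)$ is spanned by exterior products of tautological classes. A \emph{tautological map} $\mathbf M\to\mathbf M'$ is one that glues, forgets or relabels markings and then stabilizes, ignoring factors that are points. Push-forward along such a map preserves $R^*$.

A \emph{target} is a closed embedding $X\subset M$ of smooth projective varieties, possibly disconnected or empty. We call $M$ the \emph{ambient variety}. Classes and line bundles restricted from $M$ are called \emph{ambient}. A morphism of targets is a morphism $M\to M'$ that carries $X$ into $X'$. Degrees of curves are always measured in $H_2(M,\mathbb Z)$.

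Let $\alpha$ be a cycle on a proper moduli stack of maps, whose domains may be disconnected. Its \emph{correspondence} is
\[
\langle\alpha\rangle:=(\st\times\ev)_*\alpha\in A^*(\mathbf M\times\mathbf X).
\]
Here $\st$ stabilizes each connected component of the domain, and $\ev$ evaluates all markings into the product $\mathbf X$ of their targets. A \emph{vertex class} of $X$ is a class
\[
\big\langle\psi_1^{a_1}\cdots\psi_n^{a_n}\cap[\Mbar_{g,n}(X,\beta)]^\vir\big\rangle\in A^*(\Mbar_{g,n}\times X^n).
\]

We use deformation invariance in the following form. If $U$ is open in an affine space, then $A^*(V)\to A^*(V\times U)$ is surjective. Hence a class on $V\times U$ has the same restriction to $V\times\{u\}$ for all $u\in U$.

\subsection{Maps to expanded targets}\label{sec:exp}
We need three kinds of geometry:
\begin{itemize}
\item a \emph{simple degeneration}, that is, a flat projective morphism $\cX\to U$ from a smooth variety to a neighborhood of $0\in\Aff^1$, smooth over $U\setminus0$, whose fiber over $0$ is a sum $X^1+X^2$ of smooth divisors meeting transversally along $D$;
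\item a \emph{pair} $(X,D)$, where $D\subset X$ is a smooth divisor;
\item the \emph{rubber} over $(D,N)$, that is, the bundle $\PP(N\oplus\cO)\to D$ relative to its sections $D_0$ and $D_\infty$, up to scaling.
\end{itemize}
A \emph{type} $\Gamma$ lists the connected components of a domain curve, with their genera, degrees, interior markings, and relative markings with contact orders. Different components may map to different geometries of the same kind. We write $\Mbar_\Gamma$ for the moduli stack of stable maps to expansions of the disjoint union of these geometries \cite{Li}, \cite{GV}. A component of a rubber type is \emph{trivial} if it has genus $0$, degree $0$ in $D$, two relative markings and no interior marking. By stability, a rubber type has a nontrivial component. Let $\psi_\infty$ be the target cotangent class at $D_\infty$.

The following formulas hold in Chow groups. Their proofs do not require the target to be connected.

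\begin{description}
\item[(F1)] \emph{Splitting} \cite{Li}, \cite{GV}, \cite{Katz}. A splitting $\eta=(\Gamma_1,\Gamma_2)$ records the types on the two sides of a singular divisor of the expanded target. The smoothing parameter of that divisor defines a pseudo-divisor $\cE_\eta$ on $\Mbar_\Gamma$. On its support,
\[
\cE_\eta\cap[\Mbar_\Gamma]^\vir=c_\eta\,\gl_*\Delta^!\big([\Mbar_{\Gamma_1}]^\vir\times[\Mbar_{\Gamma_2}]^\vir\big),\qquad c_\eta\in\QQ_{>0},
\]
where $\Delta$ matches the relative markings in $D$. For a simple degeneration both sides are pairs, and $\sum_\eta\cE_\eta$ is the fiber over $0$. For a pair one side is rubber. For rubber both sides are.

\item[(F2)] \emph{Products} \cite[Section 4]{AF}. For maps to a rigid target relative to smooth disjoint divisors, the correspondence of the virtual class, with any $\psi$-classes at interior markings, is the exterior product of those of the connected components.

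\item[(F3)] \emph{Rubber calculus} \cite[Section 1.5]{MP}. If $a$ is an interior marking of a rubber type, then
\[
\psi_\infty=\pm\ev_a^*c_1(N)+\sum\cE_\eta,
\]
summed over the splittings that separate $a$ from $D_\infty$. Suppose $\pi$ forgets an interior marking $a$ from a component that then has genus $g$, degree $\beta$ and $n$ markings. Then $\pi_*$ sends $\psi_a\cap[\ ]^\vir$ to $(2g-2+n)[\ ]^\vir$, and sends $\ev_a^*h\cap[\ ]^\vir$ to $(h\cdot\beta)[\ ]^\vir$ for a divisor class $h$ on $D$. Moreover $\psi_\infty-\pi^*\psi_\infty=\sum\cE_\eta$, summed over the splittings whose $D_\infty$ side is contracted by $\pi$.

\item[(F4)] \emph{Rigidification} \cite[Section 1.5]{MP}. If a rubber type has an interior marking $a$, its virtual class is the push-forward of $\ev_a^*[D_0]\cap[\ ]^\vir$ from the space of maps to the rigid bundle relative to $D_0$ and $D_\infty$.

\item[(F5)] \emph{Double ramification} \cite{JPPZ}. For a connected rubber type, the push-forward of the virtual class to $\Mbar_{g,n}(D,\beta)$ is a linear combination of virtual classes of boundary strata. These are decorated by $\psi$-classes, by $c_1(N)$ at markings, and by the push-forward of $c_1(N)^2$ from the universal curve. The coefficients involve the degrees only through their pairing with $c_1(N)$.
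\end{description}

\subsection{Virtual localization}\label{sec:loc}
Let $\CC^*$ act on a smooth projective variety, with equivariant parameter $\lambda$. Cut a fixed stable map at all nodes whose smoothing has nonzero weight. Each piece is either a stable map to a fixed component $F$, or a \emph{chain}: a chain of rational curves covering orbit closures, with special points only at its two ends. Chains may vary in families. By \cite{GP} and the normalization sequence, a fixed locus contributes a rational multiple of
\begin{equation}\label{eq:loc}
\gl_*\Delta^!\left(\prod_v\frac{[\Mbar_{g_v,n_v}(F_v,\beta_v)]^\vir}{e(R\pi_*f^*N_{F_v})}\cdot\prod_c\frac{[\mathcal C_c]^\vir}{e(N^\vir_c)}\cdot\prod_{\text{cut nodes}}\frac{e(N_F)}{-\psi-\psi'}\right).
\end{equation}
Here $\mathcal C_c$ is a proper stack of chains, and $\Delta$ is a product of diagonals of fixed components. See \cite{MM} and \cite{FL} for actions whose orbits are not isolated. For maps to $\PP(N\oplus\cO)$ relative to one section, a fixed locus may also have a rubber factor, weighted by $1/(\pm\lambda-\psi_\infty)$ \cite{GV}.

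A proper equivariant push-forward to a space with trivial action is polynomial in $\lambda$. We recover the nonequivariant class by expanding all contributions in $\lambda^{-1}$ and taking the coefficient of $\lambda^0$.

\section{Networks}\label{sec:net}

\subsection{Construction}
A \emph{diagram} $\cD$ is a category of targets with finitely many objects. Let $\mathbf X=\prod_aX_a$ be a product of its objects. Two morphisms $X_a\to Y\leftarrow X_b$ of $\cD$ define an \emph{edge class} $\Delta_Y(a,b)\in A^*(\mathbf X)$, the pull-back of the diagonal of $Y$. A \emph{coordinate map} $\mathbf X\to\mathbf X'$ is a map whose components are projections followed by morphisms of $\cD$.

\begin{defn}
A \emph{network} on $\cD$ is a linear combination of classes
\begin{equation}\label{eq:net}
(\tau\times p)_*\Big(\gamma\cdot\prod_v\Omega_v\Big)\in A^*(\mathbf M'\times\mathbf X'),
\end{equation}
where
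\begin{enumerate}
\item $\prod_v\Omega_v$ is an exterior product of vertex classes of objects of $\cD$;
\item $\gamma$ is a product of edge classes and ambient classes;
\item $\tau$ is a tautological map and $p$ is a coordinate map.
\end{enumerate}
The network is \emph{closed} if $\mathbf X'$ is a point. The diagram is \emph{tautological} if all its closed networks lie in $R^*$.
\end{defn}

By the projection formula, networks are closed under exterior products, under multiplication by edge classes and ambient classes, and under push-forward by tautological maps and coordinate maps. The class $[X]$ is a network, since $\Mbar_{0,3}(X,0)=X$. Multiplying by $[X]$ and by an edge class, and then projecting, we see that a factor of a network can be pulled back along a morphism $X\to Y$. The same device duplicates a factor, so we may assume $a\neq b$ in each edge class.

\begin{lemma}\label{standard}
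Let $X$ be a target and let $\alpha\in A_*(\Mbar_{g,n}(X,\beta))$ be one of the following:
\begin{enumerate}
\item the virtual class capped with a polynomial in $\psi$-classes and in classes $\operatorname{ch}_k(R\pi_*f^*L)$, for ambient line bundles $L$;
\item the class in {\bf(F5)} for an ambient line bundle $N$, capped with $\psi$-classes.
\end{enumerate}
Then $\langle\alpha\rangle$ is a network on $X$.
\end{lemma}
\begin{proof}
In both cases $\alpha$ is a combination of boundary strata decorated by $\psi$-classes, ambient classes, and push-forwards of such classes from the universal curve. In case (2) this is {\bf(F5)}. In case (1) it follows by applying Mumford's Grothendieck-Riemann-Roch formula \cite{CG}, \cite{JPPZ} to one factor at a time. The remaining complexes $R\pi_*f^*L$ are unchanged by forgetful maps, and they split along boundary strata up to the fiber of $L$ at the node.

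A push-forward from the universal curve is traded for an extra marking, using that $\psi_i-\pi^*\psi_i$ is a boundary divisor; see \cite{Bae}. By the splitting axiom, the correspondence of each resulting term has the form \eqref{eq:net}.
\end{proof}

\subsection{Main result}
Let $G$ be a product of groups $SL_m$ and $Sp_{2m}$, and let $P\subset G$ be a parabolic subgroup. A \emph{smooth complete intersection} in $G/P$ is the common zero scheme of $r$ sections of line bundles, assumed smooth of codimension $r$.

\begin{theorem}\label{main}
Let $X\subset G/P$ be a smooth complete intersection. Let $\gamma\in A^*(X^n)$ be a polynomial in the diagonals of $X$ and in classes pulled back from $G/P$. Then
\[
\st_*\Big(\ev^*\gamma\cdot\prod_{i=1}^n\psi_i^{a_i}\cap[\Mbar_{g,n}(X,\beta)]^\vir\Big)\in R^*(\Mbar_{g,n})
\]
for all $2g-2+n>0$, all $\beta\in H_2(G/P,\mathbb Z)$ and all $a_i\ge0$.
\end{theorem}

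The tautological $0$-cycles on $\Mbar_{g,n}$ span a line \cite{GV0}. We obtain:

\begin{cor}
Let $X\subset G/P$ be a smooth complete intersection Calabi-Yau threefold, and let $g\ge2$. Then $\st_*[\Mbar_g(X,\beta)]^\vir$ is rationally equivalent to a multiple of the moduli point of a maximally degenerate stable curve.
\end{cor}

\begin{rmk}
Some restriction on $\gamma$ is necessary. If $X$ is a plane cubic, then genus $1$ maps of class $[X]$ with $n$ point insertions give the moduli point $[X,p_1,\dots,p_n]$. For $n\ge11$ such points are not all tautological; see \cite{PS}.
\end{rmk}

The remaining sections contain the proof of Theorem \ref{main}.

\section{Degeneration methods for networks}\label{sec:deg}

\subsection{Degenerations of diagrams}
Let $U$ be a neighborhood of $0\in\Aff^1$. Consider diagrams $\cD_t$, for $t\in U\setminus0$, whose ambient varieties and ambient morphisms do not depend on $t$. Divide the objects into \emph{moving} and \emph{constant} ones, and assume:
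\begin{description}
\item[(D1)] Constant objects do not depend on $t$ and have no morphisms to moving objects. A moving object $X_t\subset M$ is the fiber of a simple degeneration $\cX$. The embeddings extend to a morphism $\cX\to M\times U$ for which $\cO(-X^2)$ is relatively ample.
\item[(D2)] All morphisms extend over $t=0$. A morphism $\cX\to\cY$ of moving objects pulls the Cartier divisor $Y^i$ back to $X^i$, for $i=1,2$.
\item[(D3)] The \emph{pieces} $X^1$, $X^2$ and $D$ of a moving object are targets, with ambient varieties mapping to $M$. The inclusions $D\to X^i$ and the maps induced by {\bf(D2)} are morphisms of targets. The line bundle $\cO(D)$ on $X^i$ is ambient.
\end{description}
Let $\cD_0$ be the diagram generated by the constant objects, the pieces, and these morphisms.

\subsection{Diagonals on expansions}
Expansions are obtained by base change from a universal family, using only the divisors $X^i$, the divisor $D$, or the line bundle $N$ \cite{AF}. By {\bf(D2)}, the morphisms of our diagrams therefore induce morphisms of expansions, for each of the three kinds of geometry.

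Let $a\ne b$ be interior markings of a type $\Gamma$ whose geometries both map to a geometry $Y$. Let $\cY^\circ$ be the universal expansion of $Y$ with its singular and relative divisors removed. It is smooth and separated over the stack $\mathfrak T$ of expansions. The two markings give a map $\Mbar_\Gamma\to\cY^\circ\times_{\mathfrak T}\cY^\circ$. Refined intersection with the diagonal defines an operational class $\delta_Y(a,b)$ on $\Mbar_\Gamma$.

This class is compatible with {\bf(F1)}. On the glued space of a splitting it vanishes if $a$ and $b$ lie on different sides, because they cannot meet. Otherwise it is the class $\delta(a,b)$ of the side that contains them.

\begin{lemma}\label{diagonal}
Let $D$ denote the divisor of the pair $Y$, or the base of the rubber $Y$.
\begin{enumerate}
\item For pairs, $\delta_Y(a,b)=\Delta_Y(a,b)-\sum_\eta\Delta_D(a,b)\,\cE_\eta$, summed over the splittings with $a$ and $b$ on the rubber side.
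\item For rubber, $\delta_Y(a,b)=\sum_\eta\Delta_D(a,b)\,\cE_\eta$, summed over the splittings with $a$ on the $D_0$ side and $b$ on the $D_\infty$ side.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take local coordinates $(x,y)$ on $Y$ with $D=\{x=0\}$, and smoothing parameters $t_1,t_2,\dots$ on $\mathfrak T$. Near a pair of points at levels $i$ and $j$ we have
\[
x_a=t_1\cdots t_i\,u_a,\qquad x_b=t_1\cdots t_j\,u_b,
\]
where $u_a$ and $u_b$ are units. Thus $\cY^\circ\times_{\mathfrak T}\cY^\circ$ maps to $\Bl_{D\times D}(Y\times Y)$. The exceptional divisor pulls back to $\{t_1\cdots t_{\min(i,j)}=0\}$, which gives $\sum\cE_\eta$. The strict transform $\{y_a=y_b,\ x_a/x_b=1\}$ of the diagonal pulls back to the diagonal of $\cY^\circ$, with the same codimension.

On the blow-up, the preimage of the diagonal of $Y$ has the expected dimension. It is the reduced union of the strict transform and the preimage of the diagonal of $D$. Pulling back this equality of cycles gives (1).

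(2) On the locus $\{y_a=y_b\}$, the ratio $x_a/x_b$ is a morphism to $\PP^1$. Its fiber over $1$ is the diagonal. Its fiber over $0$ is cut out by the smoothing parameters between $a$ and $b$, when $a$ is nearer to $D_0$. These two fibers are linearly equivalent.
\end{proof}

\subsection{Rubber and relative cycles}
The next three lemmas are cycle versions of arguments in \cite{MP}. They use no K\"unneth decomposition. We write $\Psi$ for a monomial in the $\psi$-classes of interior markings. The line bundles $N$ are assumed to be ambient.

\begin{lemma}\label{rubber}
For a rubber type $\Gamma$, the class $\langle\Psi\psi_\infty^k\cap[\Mbar_\Gamma]^\vir\rangle$ is a network on the bases of the rubber.
\end{lemma}
\begin{proof}
We use induction on $k$. Suppose first that $\Gamma$ has an interior marking $a$. If $k>0$, apply the first formula of {\bf(F3)} to one factor $\psi_\infty$. By {\bf(F1)}, all rubber classes that result have exponent less than $k$.

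If $k=0$, apply {\bf(F4)} and then {\bf(F2)}. The component containing $a$ gives a connected rubber class, by {\bf(F4)} again. Projection to $D$ contracts only chains of unmarked bridges, so $\Psi$ is pulled back from the space of maps to $D$. Hence Lemma \ref{standard}(2) applies. A trivial component gives a multiple of the diagonal of $D$. Any other component gives zero. Indeed, every fixed locus of the fiberwise $\CC^*$-action on its space of rigid maps has a rubber factor, so localization produces only negative powers of $\lambda$.

Now suppose that there is no interior marking. A nontrivial component has $2g-2+n>0$ or $\beta\ne0$. Add a marking $a$ to it, and put $\theta=\psi_a$ or $\theta=\ev_a^*h$ with $h$ ambient and ample. By {\bf(F3)}, our cycle is a rational multiple of $\pi_*(\theta\,\pi^*\psi_\infty^k\cap[\ ]^\vir)$. If $\pi^*\psi_\infty^k$ is replaced by $\psi_\infty^k$, we are in the previous case. The difference is
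\[
\psi_\infty^k-\pi^*\psi_\infty^k=\sum_\eta\cE_\eta\sum_{j=0}^{k-1}\psi_\infty^j\,\pi^*\psi_\infty^{k-1-j}.
\]
On $\cE_\eta$ the two classes on the right are the classes $\psi_\infty$ of the two sides. Their exponents are less than $k$, so the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{cap}
Consider maps to $\PP(N\oplus\cO)\to D$ relative to $D_\infty$, and evaluate all markings in $D$. The correspondence of the virtual class, capped with $\Psi$ and with any classes $\ev_a^*[D_0]$, is a network on $D$.
\end{lemma}
\begin{proof}
Localize with respect to the fiberwise action. The chains are covers of single fibers, and their factors in \eqref{eq:loc} are series in $\lambda^{\pm1}$ and $c_1(N)$. The maps to $D_0$ give networks by Lemma \ref{standard}(1), and the rubber gives a network by Lemma \ref{rubber}. These factors are joined by diagonals of $D$.
\end{proof}

\begin{lemma}\label{relative}
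Let $(X,D)$ be a pair of targets with $\cO(D)$ ambient. For a connected type $\Gamma$, the class $\langle\Psi\cap[\Mbar_\Gamma]^\vir\rangle$ is a network on the diagram $D\to X$.
\end{lemma}
\begin{proof}
We prove slightly more. Fix $g$, $\beta$, $n$ interior markings, and positive integers $\mu=(\mu_1,\dots,\mu_\ell)$ with $|\mu|\le D\cdot\beta$. Take relative markings of orders $\mu_j$, together with $D\cdot\beta-|\mu|$ relative markings of order $1$ that are then forgotten. This gives
\[
\Omega(g,\beta,\Psi,\mu)\in A^*(\Mbar_{g,n+\ell}\times X^n\times D^\ell).
\]
We show that it is a network by lexicographic induction on $(h\cdot\beta,g,n,\ell,|\mu|)$, where $h$ is an ample ambient class.

Take the vertex class of $X$ with $n+\ell$ markings and insertion $\Psi\prod_j\psi_{n+j}^{\mu_j-1}$. Its restriction $\Theta$ to $\Mbar_{g,n+\ell}\times X^n\times D^\ell$ is a network. We compute $\Theta$ in the degeneration $\Bl_{D\times0}(X\times\Aff^1)$, keeping the last $\ell$ markings on the strict transform of $D\times\Aff^1$. The special fiber is the union of $X$ and the cap $\PP(N\oplus\cO)$, and these $\ell$ markings lie on the section $D_0$ of the cap.

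By {\bf(F1)} and {\bf(F2)}, $\Theta$ is a sum of gluings of connected relative classes of $(X,D)$ and of the cap. The cap classes are networks by Lemma \ref{cap}. The induction hypothesis covers every term, unless the $X$ side has a component of degree $\beta$ and genus $g$ that carries the first $n$ markings. In that case there is no other component on the $X$ side. Each component on the cap side is rational, lies in a fiber, and has one relative marking.

Let $m$ be the contact order of such a cap component. Suppose that it has no interior marking. Its cycle then has dimension $\dim D+m-1$, and its correspondence factors through $D$. So it contributes only when $m=1$, and it then forgets the matching relative marking of $X$. Suppose next that it carries only the marking $n+j$. Its cycle has dimension $\dim D+m-\mu_j$, so it contributes only when $m\le\mu_j$. For $m=\mu_j$ its correspondence is the diagonal of $D$ times the relative invariant
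\[
\langle\tau_{\mu_j-1}(\mathrm{pt})\mid\mu_j\rangle_0^{\PP^1}=1/\mu_j!
\]
computed in \cite{OP}.

It follows that each remaining term is obtained from some $\Omega(g,\beta,\Psi,\mu')$ by gluing on networks, where $\mu'$ has one part for each cap component with an interior marking. If one of these components has two interior markings, then $\ell'<\ell$. Otherwise $\mu'_j\le\mu_j$ for all $j$. The terms with $\mu'=\mu$ sum to a positive multiple of $\Omega(g,\beta,\Psi,\mu)$. We solve for this class.
\end{proof}

\subsection{Degeneration theorem}
\begin{theorem}\label{degeneration}
Assume {\bf(D1)}--{\bf(D3)}. Then every closed network on $\cD_t$ is a closed network on $\cD_0$. In particular, if $\cD_0$ is tautological then so is $\cD_t$.
\end{theorem}
\begin{proof}
Consider a closed network \eqref{eq:net}. Its vertices with moving targets form a type $\Gamma$ for the degenerations $\cX$. Ambient classes, and edge classes $\Delta_Y(a,b)$ with $Y$ constant, are pulled back from varieties that do not depend on $t$. If $Y$ is moving, then both $a$ and $b$ belong to $\Gamma$ by {\bf(D1)}, and we extend $\Delta_Y(a,b)$ by $\delta_Y(a,b)$. The network thus extends to a class on $\mathbf M'\times U$, which we may evaluate at $t=0$.

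By {\bf(F1)}, the value at $t=0$ is a sum of gluings of classes for the pairs $(X^1,D)$ and $(X^2,D)$. These carry $\psi$-classes and classes $\delta$. Apply Lemma \ref{diagonal} to one $\delta$, and then apply {\bf(F1)}. Each resulting term has one $\delta$ fewer, and the new insertions are edge classes of $\cD_0$.

After finitely many steps no $\delta$ remains. The rubber factors are then networks by Lemma \ref{rubber}. The relative factors are networks by {\bf(F2)} and Lemma \ref{relative}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Write $G/P$ as the zero locus of a section $\omega$ on a product $\mathbb F$ of partial flag varieties of vector spaces $\CC^m$. Here $\omega$ has one component for each symplectic factor, namely the skew form restricted to the largest subspace of the flag. Restriction from $\mathbb F$ to $G/P$ is bijective on Picard groups. It is surjective on rational Chow groups and on sections of line bundles. So we may use $\mathbb F$ as the ambient variety of $X$.

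An \emph{equation} is a section $f$ of a globally generated vector bundle on a homogeneous space $G_f$. We consider diagrams of the following form. An object is given by a smooth projective variety $M$, a finite set $S$ of equations, and maps $M\to G_f$ for $f\in S$. Its target is the common zero locus of the pulled back sections. A morphism $(M,S)\to(M',S')$ has $S'\subset S$ and commutes with the maps to $G_f$ for $f\in S'$. Every $S$ will contain $\omega$.

By Bertini's theorem, general equations are transverse on all objects. The transverse tuples form an open subset of an affine space, so closed networks do not depend on the choice of such a tuple. We therefore take all equations to be general, and we discard empty objects. It suffices to show that the diagram with the single object $X$ is tautological. We do so by removing every equation except $\omega$.

\subsection{Breaking one equation}
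Let $f$ be an equation with values in a line bundle $L$, and let $g$ be another section of $L$. Call some of the objects that contain $f$ moving, in such a way that only moving objects map to moving objects. Assume the following.
\begin{itemize}
\item The section $g$ vanishes on the ambient variety of every other object that contains $f$.
\item On the moving ambient varieties we have $L=L'\otimes L''$ and $g=f'f''$, compatibly with morphisms, where $f'$ is a new general equation.
\item On each moving ambient variety, either (I) $f''$ defines a smooth divisor, transverse to the equations, or (II) $f''=0$.
\end{itemize}
In case (I), we regard $f''$ either as a new equation or as cutting out a new ambient variety. For a moving object $X$, let $Y$ be the zero locus of its equations other than $f$. Put
\[
D=Y\cap\{f'=f''=0\},\qquad Z=D\cap\{f=0\}.
\]

\begin{prop}\label{break}
Replace each moving object by
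\[
\text{\rm(I)}\quad Y\cap\{f'=0\},\ \ Y\cap\{f''=0\},\ \ D,\ \ Z;\qquad\qquad\text{\rm(II)}\quad X,\ \ Z,
\]
with the induced morphisms. If the new diagram is tautological, then so is the old one.
\end{prop}
\begin{proof}
Replace $f$ by $g-t^2f$. For $t\ne0$ this changes only the targets of type (I). For a moving object, take the closure of the resulting family in $Y\times\Aff^1$, and let $\cX$ be its blow-up along the ideal $(f',f'',t)$. Let $B$ be the exceptional divisor. It lies in the bundle $\PP(L'\oplus L''\oplus\cO)$, with coordinates $(u:v:w)=(f':f'':t)$.

In case (I), the chart $w=1$ has equation $uv=f$, and $B=\{t=0\}$ there. The chart $u=1$ has equation $v=fw^2$, with $t=wf'$. The chart $v=1$ is symmetric. So $\cX$ is a simple degeneration near $t=0$, with
\[
X^1=(Y\cap\{f'=0\})\sqcup(Y\cap\{f''=0\}),\qquad X^2=B=\{uv=fw^2\}.
\]
Here $B$ is a conic bundle over $D$, and the double locus consists of its two sections $w=0$. In case (II), $\cX$ is the deformation of $X$ to the normal cone of $Z$, and $B$ is the $\PP^1$-bundle $\{v=0\}$ over $Z$.

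Morphisms extend and preserve the exceptional divisors, by the universal property of blowing up. Conditions {\bf(D1)}--{\bf(D3)} hold, with the $\PP^2$-bundle as the ambient variety of $B$. By Theorem \ref{degeneration}, it remains to eliminate the objects $B$ from a closed network on $\cD_0$.

Let $\CC^*$ act on $(u,v,w)$ with weights $(1,-1,0)$, and trivially on all other objects. All morphisms are equivariant. In case (I) the fixed locus of $B$ is $D\sqcup D\sqcup Z$, and in case (II) it is $Z\sqcup Z$. The normal bundles are sums of ambient line bundles. Lift all insertions equivariantly, and apply \eqref{eq:loc} to the product of the moduli spaces of the vertices. The diagonal of $B$ restricts to $\Delta_F\,e(N_F)$ on $F\times F$, for each of these fixed pieces $F$, and to zero on the product of two different pieces. Stable maps to fixed pieces give networks by Lemma \ref{standard}(1).

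Each chain lies in a fiber of $B$ and is contracted by $\st$. We claim that its factor, multiplied by any $\psi$-classes at its ends, pushes forward to an ambient class on $D$ or on $Z$. For a cover of a line over $Z$, the factor is a series in $\lambda^{\pm1}$, $c_1(L')$ and $c_1(L'')$. The other chains cover a whole conic, and they may break over $Z$. To treat them, note that $uv=fw^2$ defines a smooth conic bundle $\widehat B$ over the ambient variety of $D$. The variety $B\subset\widehat B$ is the zero locus of a regular section of a bundle pulled back from the base. This bundle is trivial of weight zero on each chain. By functoriality of the virtual class \cite{KKP}, the factor for $B$ is the restriction of the factor for $\widehat B$. This proves the claim, and every term of \eqref{eq:loc} is a network on the new diagram.
\end{proof}

\subsection{Reduction to Pl\"ucker hyperplanes}
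Every effective line bundle on $\mathbb F$ is a tensor product of Pl\"ucker bundles $\det V_j^\vee$, where $V_j$ is a tautological subbundle of rank $j$. Call the number of factors its degree.

Suppose that an equation $f\neq\omega$ has degree at least $2$. Factor its line bundle as $L'\otimes L''$ with both degrees positive. Apply Proposition \ref{break} with general $f'$ and $f''$, and with all objects containing $f$ moving. Afterwards $f$ occurs only in the objects $Z$, whose dimensions have dropped by $2$. Repeating this removes $f$, at the cost of finitely many equations of smaller degree.

By induction on the maximal degree, and on the number of equations of that degree, we may assume that every equation other than $\omega$ is a Pl\"ucker hyperplane on a Grassmannian. All ambient varieties are still equal to $\mathbb F$.

\subsection{Passing to a hyperplane}\label{sec:hyperplane}
Fix a complete flag $F_\bullet$ in each of the spaces $\CC^m$. Let $\mathbb B$ be the product of the stabilizers of these flags in the groups $GL_m$. Call a one-parameter subgroup of $\mathbb B$ \emph{regular} if its weights on each $\CC^m$ are distinct. All our ambient varieties $M$ will satisfy:
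\begin{description}
\item[(A1)] The group $\mathbb B$ acts on $M$, the map $M\to\mathbb F$ defining $\omega$ is equivariant, and each regular one-parameter subgroup has finitely many fixed points on $M$.
\end{description}

We treat the factors of $\mathbb F$ one at a time. Let $\mathbb F'$ be the product of the factors that come after the current one. For $0\in J\subset\{0,\dots,a-1\}$ and $i\in J$, put
\[
T(J,i)=\{\text{flags }(V_j)_{j\in J}\text{ in }F_a:\ V_i\subset F_{a-1}\}.
\]
This is a flag bundle over a flag variety of $F_{a-1}$. We say that a diagram has \emph{level} $(a,k)$ if each object satisfies {\bf(A1)} and the following conditions, for some $(J,i)$ depending on the object:
\begin{description}
\item[(A2)] There is a smooth equivariant morphism $M\to T(J,i)\times\mathbb F'$. Each equation other than $\omega$ is pulled back from $\mathbb F'$, or is a Pl\"ucker hyperplane of $\Gr(j,F_a)$ evaluated on $V_j$, for some $j\in J$.
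\item[(A3)] The object has no equation on a subspace $V_j$ with $i<j<k$.
\end{description}
We start at level $(m,1)$, with $i=0$.

\begin{lemma}\label{step}
Let $1\le k<a$. If all diagrams of level $(a,k+1)$ are tautological, then so are all diagrams of level $(a,k)$.
\end{lemma}
\begin{proof}
Let $f$ be an equation on $\Gr(k,F_a)$. We will reduce to a diagram of level $(a,k)$ in which every object containing $f$ has $i\ge k$. The reduction never lowers $i$, and it creates no new equation on $\Gr(k,F_a)$. Applying it to each such $f$ in turn proves the lemma. Let $x\in F_a^\vee$ be a linear form with kernel $F_{a-1}$.

\emph{Step 1: blowing up.} Declare the objects containing $f$ to be moving. For each of them, let $W\subset M$ be the zero scheme of $x|_{V_k}$. Degenerate $M$ by $\Bl_{W\times0}(M\times\Aff^1)$, and pull back all equations. If $i\ge k$, then $W=M$, and the family is constant with $X^1=\emptyset$.

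Suppose that $i<k$. By {\bf(A3)} we may remove from $J$ all indices strictly between $i$ and $k$, since forgetting them is a smooth morphism. Then $W$ is the preimage of $T(J,k)$. It is smooth, with normal bundle
\begin{equation}\label{eq:normal}
N=\operatorname{Hom}(V_k/V_i,\ F_a/F_{a-1}).
\end{equation}
Put $J'=J\cup\{k-1\}$. The blow-up of $T(J,i)$ along $T(J,k)$ is $T(J',k-1)$: it adds a subspace $V_i\subset V_{k-1}\subset V_k\cap F_{a-1}$. Thus the three pieces have ambient varieties with smooth morphisms
\begin{gather*}
\widetilde M=\Bl_WM\to T(J',k-1)\times\mathbb F',\qquad E=\PP(N)\to T(J',k)\times\mathbb F',\\
\PP(N\oplus\cO)\to T(J,k)\times\mathbb F'.
\end{gather*}
They satisfy {\bf(A2)} and {\bf(A3)}. At a fixed point of a regular one-parameter subgroup, the weights of \eqref{eq:normal} are distinct and nonzero. So {\bf(A1)} holds as well.

A morphism of moving objects preserves $V_k$, and therefore pulls the ideal of $W$ back to the ideal of $W$. This gives {\bf(D2)}. Conditions {\bf(D1)} and {\bf(D3)} hold by construction, so Theorem \ref{degeneration} applies.

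\emph{Step 2: breaking the hyperplane.} Now declare the objects just constructed in $\widetilde M$ and $E$ to be moving. No other object maps to them. Choose a general $f'\in\Lambda^{k-1}F_a^\vee$, and put
\[
g=x\wedge f'\in\Lambda^kF_a^\vee.
\]
This section vanishes on the other ambient varieties that carry $f$, because $V_k\subset F_{a-1}$ there. On $\widetilde M$ and $E$ we have
\[
\det V_k^\vee=\det V_{k-1}^\vee\otimes(V_k/V_{k-1})^\vee,\qquad g=f'f'',\qquad f''=x|_{V_k/V_{k-1}}.
\]
The subspace $V_{k-1}$ is the kernel of the surjection $x:V_k\to\cO(-E)$, so this factorization is compatible with morphisms. The section $f''$ defines the smooth divisor $E$ on $\widetilde M$, and it vanishes on $E$.

Apply Proposition \ref{break}, regarding $f''$ as cutting out the ambient variety $E$. The equation $f$ survives only where $V_k\subset F_{a-1}$, that is, on objects with $i\ge k$. The new equation $f'$ occurs only on objects with $i\ge k-1$, so {\bf(A3)} is preserved. When $k=1$, the section $f'$ is a nonzero constant, and the objects containing it are empty.
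\end{proof}

At level $(a,a)$, every equation of the current factor is evaluated on a subspace of $V_i\subset F_{a-1}$. The projection from $T(J,i)$ to the variety of flags $(V_j)_{j\le i}$ in $F_{a-1}$ is smooth. An equation on $V_{a-1}=F_{a-1}$ is a nonzero constant, so the objects containing it are empty. Hence the diagram has level $(a-1,1)$.

At level $(1,1)$ no equation of the current factor remains, and we move to the next factor. In the end we reach a diagram whose only equation is $\omega$ and whose ambient varieties satisfy {\bf(A1)}.

\subsection{Restriction to fixed points}
A general skew form on $\CC^{2m}$ is nondegenerate on each $F_{2j}$. It therefore equals $e_1^*\wedge e_2^*+e_3^*\wedge e_4^*+\cdots$ in a basis adapted to $F_\bullet$. The one-parameter subgroup with weights $1,-1,2,-2,\dots$ in this basis preserves it. So $\omega$ is fixed by a regular one-parameter subgroup of $\mathbb B$. By {\bf(A1)}, each target $X$ of the final diagram has a $\CC^*$-action with finitely many fixed points.

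Such a variety has a decomposition into invariant affine cells \cite{BB}. Its diagonal lies in $A^*(X)\otimes A^*(X)$, and every class in $A^*(X)$ has an equivariant lift. A closed network is thus a sum of push-forwards, along tautological maps, of products of classes
\[
\st_*\Big(\prod_i\psi_i^{a_i}\ev_i^*\gamma_i\cap[\Mbar_{g,n}(X,\beta)]^\vir\Big),\qquad\gamma_i\in A^*(X).
\]

Apply \eqref{eq:loc} to one of these classes. Since the fixed components of $X$ are points, each fixed locus is covered by a product of spaces $\Mbar_{g_v,n_v}$ and stacks of chains. The map $\st$ factors through $\prod_v\Mbar_{g_v,n_v}$, so the chains contribute only scalars. The remaining factors are polynomials in $\psi$-classes and Chern classes of Hodge bundles, and these are tautological.

The final diagram is therefore tautological. By the preceding reductions, so is the diagram consisting of the original complete intersection. This proves Theorem \ref{main}.\qed

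\end{document}
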